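\documentclass[11pt,a4paper]{article}
\usepackage[left=30mm,right=30mm,top=25mm,bottom=30mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

{\Large\bfseries Shortest non-simple closed geodesics via two-generator covers}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
Basmajian, Parlier and Vo proved that, for large $k$, a closed hyperbolic geodesic with at least $k$ self-intersections has length at least $2\arccosh(2k+1)$, with equality only for corkscrew geodesics on the ideal pair of pants. We give a short proof, valid for $k\geq 10^{10}$, by lifting the geodesic to a cover whose fundamental group has two generators.
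\vspace{0.5cm}

\section{Introduction}

A simple closed geodesic on a hyperbolic surface can be arbitrarily short, but self-intersections cost length, and Basmajian \cite{Basmajian1993} showed that the cost tends to infinity with their number, uniformly over all surfaces. It is then natural to look for the cheapest way of producing $k$ self-intersections. On a fixed surface this question was studied by Erlandsson and Parlier \cite{EP}, and by Vo \cite{Vo}, who answered it for large $k$ when the surface has a cusp.

When the surface is allowed to vary, the answer for large $k$ is due to Basmajian, Parlier and Vo \cite{BPV}. The purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $k\geq 10^{10}$, and let $\gamma$ be a primitive closed geodesic with at least $k$ self-intersections on a hyperbolic surface $X$. Then $\ell(\gamma)\geq 2\arccosh(2k+1)$. Equality holds if and only if $X$ is an ideal pair of pants and $\gamma$ is a corkscrew geodesic with exactly $k$ self-intersections.
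\end{theorem}

A {\it corkscrew} is obtained from a figure eight on a pair of pants by letting one of its two lobes make any number of turns. These curves were used in \cite{Basmajian2013} to bound the minimal length from above, and Shen and Wang \cite{ShenWang} showed that the minimal length is asymptotic to $2\log(k)$. The exact result was proved in \cite{BPV} for $k\geq 10^{13350}$. That proof starts from a minimizer, deforms the surface following Thurston, analyzes strands in collars and in cusps, bounds the topology by an isoperimetric inequality, and finally applies Vo's theorem to the two remaining types of surface. Shen \cite{Shen} later found an independent proof, for $k>1750$, which estimates the intersections between all strands in the thin part through their winding numbers.

The length bound is also known for $k=1$ (Yamada \cite{Yamada}) and $k=2$ (Shen \cite{Shen2}), and it is conjectured in \cite{Shen} for all $k$. Our range of $k$ contains that of \cite{BPV} but is smaller than Shen's. What we gain is the brevity of the argument.

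We begin with two known ideas. One is to count self-intersections in the thick part by cutting the geodesic into short segments, as in \cite{ShenWang,BPV}. The other, due to Shen and Wang \cite[Section 3]{ShenWang}, is that a closed geodesic of length $L$ visits the $e^{-L/4}$-thin part at most once. The new step is to pass to the cover generated by the geodesic and the short loop that it meets during this visit. There the geodesic is a corkscrew for purely topological reasons, and an area comparison brings this information back to $X$. We need neither Vo's theorem, nor the existence of a minimizer, nor winding numbers, and collars and cusps are handled together.

Section \ref{sec:prelim} collects the classical facts that we use and Section \ref{sec:sketch} outlines the argument. The proof occupies Sections \ref{sec:thin} and \ref{sec:covers}.

\section{Preliminaries}\label{sec:prelim}

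Hyperbolic surfaces are connected, orientable and complete, so they are of the form $X=\Hyp/G$ with $G<\mathrm{PSL}_2(\R)$ discrete and torsion-free. Abelian subgroups of $G$ are cyclic, and every non-trivial element is a power of a primitive one. If $a$ is primitive, then $\langle a\rangle$ is the stabilizer in $G$ of the fixed point set of $a$. In particular, for $h\in G$,
\begin{equation}\label{eq:cyclic}
\text{if $a$ commutes with $h$ or with $hah^{-1}$, then } h\in\langle a\rangle .
\end{equation}

For $h\in G$ and $x\in\Hyp$ we write
$$
t(h)=|\tr h| \quad\text{and}\quad |h|_x=\sinh\left(\tfrac12 d(x,hx)\right).
$$
If $h$ is hyperbolic with translation length $\ell$, then $t(h)=2\cosh(\ell/2)$ and $|h|_x=\sinh(\ell/2)\cosh(\delta)$, where $\delta$ is the distance from $x$ to the axis. If $h$ is the parabolic map $x\mapsto x+\tau$, then $t(h)=2$ and $|h|_x=|\tau|/(2\,\mathrm{Im}\,x)$. (See \cite[Section 7.35]{Beardon}.) In both cases it follows that
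\begin{equation}\label{eq:disp}
|h^n|_x\geq |n|\,|h|_x \quad\text{and}\quad |h|_y\leq e^{d(x,y)}\,|h|_x .
\end{equation}
We use the collar lemma in the following form \cite[Theorem 8.3.1]{Beardon}.

\begin{theorem}\label{thm:collar}
If $u,v\in G$ satisfy $|u|_x\,|v|_x<1$ for some $x\in\Hyp$, then $u$ and $v$ commute.
\end{theorem}

Call $h\neq 1$ {\it short} if $|h|_x<1$ for some $x$, or equivalently if $t(h)<2\sqrt2$. By Theorem \ref{thm:collar}, the axes of two short hyperbolic elements never cross.

Let $\gamma$ be a primitive closed geodesic on $X$, represented by $g\in G$ with axis $A$. A {\it self-intersection} of $\gamma$ is an unordered pair of distinct points of the circle $A/\langle g\rangle$ with the same image in $X$. Their number $i(\gamma,\gamma)$ is the least number of double points of a generic curve homotopic to $\gamma$. Each self-intersection is represented by points $x,y\in A$ such that $x=hy$ with $h\in G\setminus\langle g\rangle$, and it determines $h$ up to inversion and multiplication on either side by powers of $g$. Conversely, $h$ determines $x$ and $y$, because $A\cap hA=\{x\}$.

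If $H$ is a subgroup of $G$ containing $g$, then $A$ projects to a closed geodesic $\gamma_H$ on the cover $\Hyp/H$. Its self-intersections are those of $\gamma$ for which $h\in H$. We say that these {\it survive} in the cover.

A {\it pair of pants} is a hyperbolic surface homeomorphic to a sphere minus three points. Its {\it core}, obtained by removing the open funnels, has area $2\pi$. It is {\it ideal} if all three ends are cusps. Generators $a,b$ of its fundamental group are {\it standard} if $a$, $b$ and $c=a^{-1}b$ represent simple loops around the three ends. Then $ab$ is a figure eight, and the corkscrews are the geodesics represented by $a^nb$ with $n\geq1$. If $a$ and $b$ are lifted to matrices of positive trace, then $a^{-1}b$ has negative trace \cite[Section 4]{Goldman}. The next lemma is well known (compare \cite{Baribaud,Basmajian2013}), and we include its proof.

\begin{lemma}\label{lem:corkscrew}
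The corkscrew $a^nb$ has exactly $n$ self-intersections, and
$$
t(a^nb)\geq t(b)+n\big(t(b)+t(c)\big),
$$
with equality if and only if $t(a)=2$. On the ideal pair of pants its length is thus $2\arccosh(2n+1)$.
\end{lemma}

\begin{proof}
With lifts as above, the numbers $t_j=\tr(a^jb)$ satisfy $t_{-1}=-t(c)$, $t_0=t(b)$ and, by the Cayley--Hamilton theorem,
$$
t_{j+1}-t_j=(t_j-t_{j-1})+(t(a)-2)\,t_j .
$$
By induction, for all $j\geq0$ we have $t_j>0$ and $t_{j+1}-t_j\geq t(b)+t(c)$, with equality if and only if $t(a)=2$. Summing gives the statement about traces.

A figure eight with one lobe making $n$ turns can be drawn with $n$ double points. To see that none can be removed, take the ideal pair of pants with $a(z)=z+1$ and $b(z)=z/(4z+1)$. The axis of $g=a^nb$ is a half-circle of Euclidean diameter $\sqrt{n^2+n}>n$, so it crosses its images under $a,a^2,\dots,a^n$. The homomorphism to $\Z$ with $a\mapsto1$ and $g\mapsto0$ shows that these $n$ self-intersections are distinct.
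\end{proof}

\section{Sketch of proof}\label{sec:sketch}

Suppose that $\gamma$ has at least $k$ self-intersections and length $L\leq 2\arccosh(2k+1)$, that is, $t(g)\leq 4k+2$.

{\it Most self-intersections come from one short loop}

Outside the $e^{-L/4}$-thin part there are only $O(L^2e^{L/4})=O(\sqrt{k}\log^2(k))$ self-intersections. All the others are produced by powers of a single short element $a$, so they survive in $\Hyp/\langle a,g\rangle$.

{\it In the cover, the geodesic is a corkscrew}

There are very few ways of completing $a$ to a basis of a free group of rank two. Since the lifted geodesic is not simple, the cover has to be a pair of pants and the lift a corkscrew $a^nb$, with $n\geq k-o(k)$.

{\it The pair of pants embeds}

By Lemma \ref{lem:corkscrew}, $t(b)$ and $t(c)$ are close to $2$. The boundary curves of the core are therefore too short to cross in $X$, which forces the interior of the core to embed. So no self-intersection was lost in the cover, $n\geq k$, and a second use of Lemma \ref{lem:corkscrew} ends the proof.

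\section{Thick and thin self-intersections}\label{sec:thin}

From now on $\gamma$ is a primitive closed geodesic of length $L$ on $X=\Hyp/G$, represented by $g$ with axis $A$, and
$$
r=e^{-L/4}.
$$
A point $x\in\Hyp$ is {\it thin} if $|u|_x<r$ for some $u\in G\setminus\{1\}$, and {\it thick} otherwise. This only depends on the image of $x$ in $X$, so each self-intersection is either thin or thick. Note that if $I\subset A$ is any segment of length $L$, then every self-intersection is represented by two points of $I$.

\begin{lemma}\label{lem:thick}
The geodesic $\gamma$ has at most $2(L+2)^2e^{L/4}$ thick self-intersections.
\end{lemma}

\begin{proof}
Cut such a segment $I$ into $N=\lceil 8L/7\rceil$ pieces of length at most $7/8<\arcsinh(1)$. Fix two pieces $J$ and $J'$, possibly equal, and consider $m\geq 1$ distinct thick self-intersections $x_j=h_jy_j$ with $x_j\in J$ and $y_j\in J'$. The $m$ elements $u_j=h_jh_1^{-1}$ are distinct, and
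$$
d(x_1,u_jx_1)=d(x_1,h_jy_1)\leq d(x_1,x_j)+d(y_j,y_1)<2\arcsinh(1).
$$
Thus $|u_j|_{x_1}<1$. By Theorem \ref{thm:collar} the $u_j$ commute, so they are powers of a single element $u\neq1$. As $x_1$ is thick, \eqref{eq:disp} gives $|u^n|_{x_1}\geq |n|r$, and only exponents with $|n|<1/r$ can occur. Hence $m\leq 2/r+1\leq 3/r$.

Summing over the pairs of pieces, and using $N+1\leq\frac87(L+2)$, we find at most
$$
\frac{N(N+1)}{2}\cdot\frac3r\leq 2(L+2)^2e^{L/4}
$$
thick self-intersections.
\end{proof}

The next lemma is an algebraic version of the observation of Shen and Wang mentioned in the introduction.

\begin{lemma}\label{lem:thin}
If $\gamma$ has a thin self-intersection, then there is a short primitive element $a\in G$ such that all thin self-intersections survive in $\Hyp/\langle a,g\rangle$.
\end{lemma}

\begin{proof}
Let $o\in A$ be thin and let $I\subset A$ be the segment of length $L$ centered at $o$. By \eqref{eq:disp} there is a primitive $a$ with $|a|_o<r$. It is short, and it satisfies
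$$
|a|_x<re^{L/2}=1/r\quad\text{for all }x\in I.
$$
Suppose that $x\in I$ is thin, say $|u|_x<r$ with $u\neq 1$. Then $|u|_x|a|_x<1$, so $u$ is a power of $a$ by Theorem \ref{thm:collar} and \eqref{eq:cyclic}. Hence $|a|_x\leq|u|_x<r$.

Now represent a thin self-intersection as $x=hy$ with $x,y\in I$. By what we have just seen,
$$
|a|_x\,|hah^{-1}|_x=|a|_x\,|a|_y<r^2<1 ,
$$
and so $h\in\langle a\rangle$, again by Theorem \ref{thm:collar} and \eqref{eq:cyclic}.
\end{proof}

\section{Two-generator covers and the main result}\label{sec:covers}

We first identify the cover given by Lemma \ref{lem:thin}. The fact about free groups that does this goes back to Nielsen \cite{Nielsen}.

\begin{proposition}\label{prop:cover}
Let $a\in G$ be short and primitive, let $H=\langle a,g\rangle$, and suppose that $\gamma_H$ is not simple. Then $Y=\Hyp/H$ is a pair of pants. Moreover, after possibly inverting $a$, there are standard generators $a,b$ of $H$ for which $\gamma_H$ is a corkscrew $a^nb$.
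\end{proposition}

\begin{proof}
The group $H$ is not cyclic, since $\gamma_H$ is not simple, and it has too few generators for $Y$ to be closed. So $H$ is free of rank two, and $Y$ is a pair of pants or a torus with one end.

Being short and primitive, $a$ represents a simple closed geodesic of $Y$ or a simple loop around a cusp. If $Y$ is a pair of pants, this curve surrounds an end, and we complete $a$ to standard generators $a,b$. If $Y$ is a torus with one end, the curve is non-separating, because $a$ and $g$ generate $H_1(Y)\cong\Z^2$. We then complete $a$ to a basis $a,b$ represented by simple loops that cross once.

In either case write $g=a^pwa^q$, where $w$ is a reduced word that begins and ends with $b^{\pm1}$. Every non-zero power of $w$, once reduced, also begins and ends with $b^{\pm1}$ and is at least as long as $w$. So there is no cancellation between the factors of an alternating product of non-zero powers of $a$ and $w$. Since $H=\langle a,w\rangle$, the letter $b$ is such a product, and therefore $w=b^{\pm1}$. Up to conjugation and inversion we thus have $g=a^nb$ with $n\in\Z$.

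On the torus, $a^nb$ is the image of $b$ under a power of the Dehn twist along $a$, so it is simple. Hence $Y$ is a pair of pants. The values $n=0$ and $n=-1$ also give simple curves. If $n\leq-2$, we pass to the standard generators $a^{-1},a^{-1}b$, which replaces $n$ by $-n-1\geq1$.
\end{proof}

The following lemma allows us to return to $X$.

\begin{lemma}\label{lem:embed}
Let $H<G$ be such that $Y=\Hyp/H$ is a pair of pants, with standard generators $a,b$. If $a$, $b$ and $c=a^{-1}b$ are short, then the covering map $f:Y\to X$ is injective on the interior of the core $P$ of $Y$.
\end{lemma}

\begin{proof}
Axes of short elements do not cross, so $\Sigma=f(\partial P)$ is a disjoint union of at most three simple closed geodesics (possibly none). By the Gauss--Bonnet formula, each component of $X\setminus\Sigma$ has area at least $2\pi$ (possibly infinite).

The restriction $f|_P$ is proper, since cusps cover cusps with finite degree, and it is a local isometry over $X\setminus\Sigma$. The number of preimages in $P$ is therefore constant on each component of $X\setminus\Sigma$. As $P$ has area $2\pi$, this number is at most $1$. Finally, if two interior points of $P$ had the same image, then all points near that image would have at least two preimages in $P$, including points outside $\Sigma$.
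\end{proof}

We are ready to prove Theorem \ref{thm:main}. By Lemma \ref{lem:corkscrew}, the corkscrew $a^kb$ on the ideal pair of pants has $k$ self-intersections and length $2\arccosh(2k+1)$, so what remains is the following statement.

\begin{theorem}
Let $k\geq10^{10}$. If $i(\gamma,\gamma)\geq k$ and $L\leq2\arccosh(2k+1)$, then $X$ is an ideal pair of pants and $\gamma$ is a corkscrew geodesic with exactly $k$ self-intersections.
\end{theorem}

\begin{proof}
We have $e^{L/2}<t(g)\leq4k+2$. By Lemma \ref{lem:thick}, the number of thick self-intersections is at most
$$
8\big(1+\log(4k+2)\big)^2\sqrt{4k+2}<\frac k6 .
$$
(The left-hand side divided by $k$ is less than $0.11$ at $k=10^{10}$ and decreases from there on.) So more than $5k/6$ self-intersections are thin. By Lemma \ref{lem:thin} they survive in $Y=\Hyp/H$, where $H=\langle a,g\rangle$ and $a$ is short and primitive. By Proposition \ref{prop:cover}, $Y$ is a pair of pants and $\gamma_H$ is a corkscrew $a^nb$. Lemma \ref{lem:corkscrew} now gives $n>5k/6$ and
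\begin{equation}\label{eq:chain}
4k+2\;\geq\; t(g)\;\geq\; t(b)+n\big(t(b)+t(c)\big)\;\geq\;4n+2 .
\end{equation}
Since $t(b),t(c)\geq2$, it follows that $t(b)+t(c)\leq 4k/n<24/5$, and then that $t(b)$ and $t(c)$ are less than $14/5<2\sqrt2$. So $a$, $b$ and $c$ are all short, and by Lemma \ref{lem:embed} the interior of the core of $Y$ embeds in $X$. This interior contains $\gamma_H$, and hence
$$
n=i(\gamma_H,\gamma_H)=i(\gamma,\gamma)\geq k .
$$
All the inequalities in \eqref{eq:chain} are therefore equalities, which means that $n=k$ and $t(a)=t(b)=t(c)=2$. So $Y$ is an ideal pair of pants. It coincides with the interior of its core, so the covering $Y\to X$ is injective. It is thus an isometry, and it carries the corkscrew $a^kb$ to $\gamma$.
\end{proof}

\end{document}
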